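\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\e}{\mathrm e}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ts}{\theta^\star}
\newcommand{\hth}{\widehat\theta}
\newcommand{\ks}{\kappa_\star}
\newcommand{\kb}{\bar\kappa}
\newcommand{\Rfix}{\mathfrak R_{\rm fix}}
\newcommand{\Rsym}{\mathfrak R_{\rm sym}}
\newcommand{\Rpath}{\mathfrak R_{\rm path}}
\newcommand{\Pd}{\Psi^{\sf diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
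\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\bf\Large On the worst-case risk of the Lasso and of other convex penalties}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study sparse linear regression over designs whose smallest singular value is
bounded below. Pathak and Ma showed that the Lasso can miss the minimax rate for
this problem by a polynomial factor. We determine its worst-case risk up to
universal constants, for $\ell_p$ balls with $p\in[0,1]$ and for every bound on the
column norms. With $s$-sparse vectors in dimension $d$ and unrestricted column
norms, the rate is $\sqrt{sd}$ in units of the noise variance. The upper bound rests
on a sharp tail inequality for Lasso coefficients that holds for every design. The
lower bound extends to every convex penalty chosen independently of the design,
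and it persists when all columns have the same norm. Over a larger class of designs
with the same minimax rate, the worst-case rate rises to $\min\{d,\sqrt{s^3d}\}$.
Convexity alone is not responsible for these losses: using optimal transport, we
show that every design admits a convex penalty of its own that attains the minimax
rate $s\log(\e d/s)$, with the sharp leading constant.
\end{abstract}

\section{Introduction}

Suppose that we observe a design $X\in\R^{n\times d}$, with columns
$X_1,\dots,X_d$, and a response
\[
y=X\ts+w,\qquad w\sim\mathsf N(0,\sigma^2I_n),
\]
and that we wish to estimate the sparse vector $\ts$ in squared Euclidean norm. Let
$\cC$ be the set of proper, lower semicontinuous, convex functions
$\R^d\to\R\cup\{+\infty\}$. Each $\psi\in\cC$ defines an estimator
\begin{equation}\label{eq:pls}
\hth^\psi\in\argmin_{\vartheta\in\R^d}
\Big\{\frac1n\|y-X\vartheta\|_2^2+2\psi(\vartheta)\Big\}.
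\end{equation}
The choice $\psi=\lambda\|\cdot\|_1$ gives the Lasso $\hth_\lambda$~\cite{Tib96}. We
include the two ends of its path: $\hth_0$ is ordinary least squares (OLS), and
$\hth_\infty=0$.

For $B>0$ and $\kappa\in[1,\infty]$, consider the designs
\[
\cX(B,\kappa)=\Big\{X\in\R^{n\times d}:\ \frac1nX^\T X\succeq\frac1BI_d,\quad
\max_j\frac1n\|X_j\|_2^2\le\frac\kappa B\Big\},
\]
and write $\nu^2=\sigma^2B/n$ for the effective noise variance. We treat hard and
weak sparsity together. For $p=0$, let $\Theta_p$ be the set of vectors with at most
$s$ nonzero entries, and put $R=\infty$. For $p\in(0,1]$, let
$\Theta_p=\{\theta:\|\theta\|_p\le R\}$, and put $s=(R/\nu)^p$. Unless stated
otherwise, we assume that $n\ge d\ge2$ and $1\le s\le d$. The letters $c,C$ denote
positive universal constants.

Pathak and Ma~\cite{PM24} proved that the minimax risk over
$\cX(B,\infty)\times\Theta_p$ has order $R^2\wedge\nu^2s\log^{1-p/2}(\e d/s)$. They
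also exhibited a diagonal design on which the Lasso, even with oracle tuning, has
risk at least of order
\begin{equation}\label{eq:PM}
R^2\wedge\nu^2s\,(d/s)^{\frac{2-p}{4-p}}.
\end{equation}
Their work gives no upper bound for the Lasso, so correlated designs might be much
worse. It concerns only the $\ell_1$ penalty, and its hard instance becomes easy if
the columns are rescaled to a common norm. This paper addresses all three points.

\subsection{Determining the worst-case rate of the Lasso}

Define
\[
\ks=(d/s)^{\frac2{4-p}},\qquad \kb=\kappa\wedge\ks,\qquad L=\log(\e\ks/\kb),\qquad
\Psi=R^2\wedge\nu^2s\,(\kb L)^{1-p/2}.
\]

\begin{theo}\label{thm:lasso}
For every $p\in[0,1]$ and $\kappa\in[1,\infty]$,
\[
c\,\Psi\le\sup_{X,\ts}\E\Big[\inf_{\lambda\in[0,\infty]}\|\hth_\lambda-\ts\|_2^2\Big]
\le\inf_{\lambda\in[0,\infty]}\,\sup_{X,\ts}\E\|\hth_\lambda-\ts\|_2^2\le65\,\Psi,
\]
where the suprema range over $\cX(B,\kappa)\times\Theta_p$. When $\Psi<R^2$, the
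upper bound holds with $\lambda=\sigma\sqrt{8\kb L/(nB)}$.
\end{theo}

\noindent See Section~\ref{sec:pf-lasso} for the proof.

For $p=0$, the rate reads
\[
\Psi\asymp\frac{\sigma^2B}n\times
\begin{cases}
\kappa s\log\big(\frac{\e d}{\kappa^2s}\big),&1\le\kappa\le\sqrt{d/s},\\[.5ex]
\sqrt{sd},&\kappa\ge\sqrt{d/s}.
\end{cases}
\]
It starts at the minimax rate when $\kappa=1$, grows with $\kappa$, and then
saturates. At $\kappa=\infty$, the rate $\Psi$ equals~\eqref{eq:PM} for every $p$.
Thus no pattern of correlations and no choice of column norms can make the Lasso
worse than~\eqref{eq:PM}. For $p=0$, our proof gives the explicit bound
$2\sqrt3\,\nu^2\sqrt{sd}$.

For $\kappa<\ks$, Theorem~3 of~\cite{PM24} gives a lower bound of order
$R^2\wedge\nu^2s\kappa^{1-p/2}$. Theorem~\ref{thm:lasso} multiplies the second term
by $L^{1-p/2}$ and shows that the result is sharp. It also shows that, in the worst
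case, oracle tuning gains only a constant factor over a single deterministic
$\lambda$.

\subsection{Can another convex penalty do better?}

Let $\cC_{\rm sym}$ consist of the penalties in $\cC$ that are invariant under
permutations of the coordinates. It covers the Lasso, ridge, the elastic net and
SLOPE, in penalized or constrained form. For a set $\cI$ of instances $(X,\ts)$,
define
\begin{align*}
\Rfix(\cI)&=\inf_{\psi\in\cC}\ \sup_{\cI}\ \E\|\hth^\psi-\ts\|_2^2,\\
\Rsym(\cI)&=\sup_{\cI}\ \E\Big[\inf_{\psi\in\cC_{\rm sym}}\|\hth^\psi-\ts\|_2^2\Big],\\
\Rpath(\cI)&=\inf_{\psi\in\cC}\ \sup_{\cI}\
\E\Big[\inf_{\lambda>0}\|\hth^{\lambda\psi}-\ts\|_2^2\Big].
\end{align*}
In $\Rfix$, the penalty is an arbitrary convex function fixed in advance. In $\Rsym$,
an oracle who sees $(X,y,\ts)$ chooses the entire symmetric penalty. In $\Rpath$, the
penalty is arbitrary and the oracle chooses its multiplier.

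\begin{theo}\label{thm:convex}
Let $\kappa\in[1,\infty]$ and $\cI=\cX(B,\kappa)\times\Theta_p$.
\begin{enumerate}[label=(\alph*)]
\item For every $p\in[0,1]$, we have $\Rfix(\cI)\ge c\Psi$ and $\Rsym(\cI)\ge c\Psi$.
\item For $p=0$, we also have $\Rpath(\cI)\ge c\Psi$.
\end{enumerate}
If $d\ge4$ and $s\ge2(\kb L)^{p/2}$, these bounds remain true when $\cI$ is restricted
to designs whose columns all have the same norm.
\end{theo}

\noindent We derive this result in Section~\ref{sec:closer}.

By Theorem~\ref{thm:lasso}, all three bounds are sharp. Up to a constant factor, the
Lasso is therefore the best design-independent convex penalty, and every such
penalty shares its suboptimality. For $p=0$, the extra condition on $s$ is simply
$s\ge2$. In that case, the common practice of rescaling the columns does not remove
the loss.

\subsection{A larger loss over a larger class of designs}

Pathak and Ma observed that soft thresholded OLS remains optimal, and that the
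minimax rate is unchanged, over the class
\[
\cX^{\sf diag}(B)=\Big\{X\in\R^{n\times d}:\ X^\T X\succ0,\quad
\max_j\big[(X^\T X/n)^{-1}\big]_{jj}\le B\Big\}\supset\cX(B,\infty).
\]
For the Lasso, the two classes are quite different. Put
$\Pd=R^2\wedge\nu^2d\wedge\nu^2s\,(sd)^{\frac{2-p}{4+p}}$.

\begin{theo}\label{thm:diag}
Let $p\in[0,1]$ and $\cI=\cX^{\sf diag}(B)\times\Theta_p$. Then $\Rfix(\cI)$ and
$\Rsym(\cI)$ are at least $c\Pd$, and so is $\Rpath(\cI)$ if $p=0$. Conversely, there
is a deterministic $\lambda\in[0,\infty]$ with
$\sup_\cI\E\|\hth_\lambda-\ts\|_2^2\le C\Pd$.
\end{theo}

\noindent See Section~\ref{sec:pf-diag} for the proof.

For $p=0$ the rate is $\nu^2(d\wedge\sqrt{s^3d})$. At $s\asymp d^{1/3}$, the minimax
risk has order $\nu^2d^{1/3}\log d$ and the bound~\eqref{eq:PM} has order
$\nu^2d^{2/3}$. The worst-case risk of the oracle Lasso has order $\nu^2d$, which is
no better than that of OLS.

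\subsection{A convex penalty adapted to the design}

The lower bounds above do not allow a general convex penalty to be tailored to $X$.
This restriction cannot be removed.

\begin{theo}\label{thm:ot}
Let $n,d\ge1$, $\sigma>0$ and $X\in\R^{n\times d}$ be arbitrary. There is a penalty
$\psi\in\cC$, depending only on $(X,\sigma)$, such that for all $s\in\{1,\dots,d\}$ and
all $s$-sparse $\ts$,
\[
\frac1n\,\E\|X(\hth^\psi-\ts)\|_2^2\le\frac{\sigma^2s}n
\Big[1+\Big(1+\sqrt{2\log(2\e d/s)}\Big)^2\Big].
\]
\end{theo}

\noindent See Section~\ref{sec:pf-ot} for the proof.

Theorem~\ref{thm:ot} needs no eigenvalue condition, and it permits $d>n$. It is an
existence result; we do not claim that $\psi$ can be evaluated efficiently. For
$X\in\cX(B,\infty)$, it bounds the estimation risk by $(2+o(1))\nu^2s\log(d/s)$ as
$s/d\to0$. On the orthogonal design, the minimax risk has order $\nu^2s\log(\e d/s)$
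and this same leading constant~\cite[Chapter~8]{Joh19}. Combining these facts with
Theorems~\ref{thm:lasso} and~\ref{thm:convex} gives the price of choosing the penalty
before seeing the design.

\begin{cor}
Let $r(\psi,X)=\sup_{\|\ts\|_0\le s}\E\|\hth^\psi-\ts\|_2^2$. Then
\[
\inf_{\psi\in\cC}\ \sup_{X\in\cX(B,\infty)}r(\psi,X)\asymp\frac{\sigma^2B}n\sqrt{sd},
\qquad
\sup_{X\in\cX(B,\infty)}\ \inf_{\psi\in\cC}r(\psi,X)\asymp
\frac{\sigma^2B}n\,s\log\frac{\e d}s.
\]
\end{cor}

We have not determined the analogue of the second rate, or the order of $\Rpath$,
when $p>0$.

\subsection{Connections to earlier work}

\paragraph{Upper bounds for the Lasso.}
The usual analysis takes $\lambda$ large enough to dominate the correlations between
the noise and the columns. For $p=0$, the refined version due to Bellec, Lecu\'e and
Tsybakov~\cite{BLT18} gives order $\nu^2\kappa s\log(\e d/s)$ over $\cX(B,\kappa)$,
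which diverges with $\kappa$. Theorem~\ref{thm:lasso} requires control of the Lasso
at much smaller values of $\lambda$, where most coordinates may be active. Lecu\'e and
Shang~\cite{LS26} recently gave matching bounds over a wide range of $\lambda$, for
excess prediction risk under Gaussian random design with diagonal covariance. Our
bounds are uniform over fixed designs with arbitrary correlations. Gaussian
concentration has been combined before with the nonexpansiveness of penalized least
squares, to control prediction error~\cite{BT16}. We apply isoperimetry to individual
coefficients instead.

\paragraph{Lower bounds for the Lasso and separable penalties.}
The closest work is~\cite{PM24}. From it we take the problem, and the idea of placing
the signal in weakly measured directions while the noise fills strongly measured
ones. Prediction lower bounds for the Lasso appear in~\cite{FS11,DHL17}, and lower
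bounds for its preconditioned versions in~\cite{KKMR21}. Bellec~\cite{Bel18} isolates
a noise barrier and a large-signal bias in the prediction error of convex estimators,
allowing data-driven tuning. Zhang, Wainwright and Jordan~\cite{ZWJ17} use nearly
collinear, normalized columns to prove slow prediction rates for
coordinate-separable penalties, even design-dependent ones with oracle tuning. We too
use near collinearity to equalize column norms. Theorem~\ref{thm:convex} concerns
estimation and needs no separability, while Theorem~\ref{thm:ot} shows that the lower
bound of~\cite{ZWJ17} fails for general convex penalties.

\paragraph{Limits of convex regularization.}
Celentano and Montanari~\cite{CM22} identify a gap between convex penalties and
Bayes procedures for Gaussian designs in the proportional limit. Tan, Yang and
Rush~\cite{TYR26} treat separable penalties under rotationally invariant designs. In
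noiseless recovery, Traonmilin, Gribonval and Vaiter~\cite{TGV24} show that the
$\ell_1$ norm is an optimal convex regularizer for criteria based on restricted
isometry. These results do not give worst-case rates over classes of fixed designs.

\paragraph{Model selection and transport.}
Design-free bounds of the order in Theorem~\ref{thm:ot} are classical for nonconvex
complexity penalties, and we borrow the weighting of models from Birg\'e and
Massart~\cite{BM01}. Our construction also uses power diagrams with prescribed
masses~\cite{AHA98}, Talagrand's transport inequality~\cite{Tal96}, and Moreau's
description of proximal maps~\cite{Mor65}. To our knowledge, these tools have not
previously been combined to produce a convex penalty with such a guarantee.

\section{A closer look at the two sides of the rate}\label{sec:closer}

The upper bounds come from the following fact about the Lasso applied to pure noise.
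Below, $Z$ is a standard Gaussian variable.

\begin{prop}\label{prop:null}
Let $n,d\ge1$ and $X\in\R^{n\times d}$ be arbitrary, let $\ts=0$, and let
$0<\lambda<\infty$. Every measurable choice of Lasso solution satisfies, for all $j$
and all $t\ge0$,
\[
\P\{|(\hth_\lambda)_j|>t\}\le
\P\Big\{|Z|\ge\frac{2\sqrt{n\lambda t}}\sigma\vee\frac{n\lambda}{\sigma\|X_j\|_2}\Big\}.
\]
\end{prop}

\noindent The proof is in Section~\ref{sec:pf-null}. In particular,
$|(\hth_\lambda)_j|$ is stochastically dominated by $\sigma^2Z^2/(4n\lambda)$, whatever
the design. For each $t>0$, equality holds for orthogonal columns with
$\|X_j\|_2^2=n\lambda/t$.

\paragraph{Normalization.}
From now on, except in Sections~\ref{sec:pf-null} and~\ref{sec:pf-ot}, we measure
parameters in units of $\nu$. Put $A=(B/n)X^\T X$ and $\|x\|_A^2=x^\T Ax$. The OLS
estimate becomes $z=\ts+A^{-1/2}g$ with $g\sim\mathsf N(0,I_d)$. After replacing $\psi$
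by $B\nu^{-2}\psi(\nu\,\cdot)$, the estimator~\eqref{eq:pls} is the unique minimizer of
$\frac12\|z-\vartheta\|_A^2+\psi(\vartheta)$. It is characterized by
\begin{equation}\label{eq:kkt}
A(z-\hth^\psi)\in\partial\psi(\hth^\psi).
\end{equation}
It is continuous in $z$, so the oracle losses above are upper semicontinuous and hence
measurable. The Lasso penalty becomes $\eta\|\cdot\|_1$ with $\eta=B\lambda/\nu$. The
parameter set becomes $\{\theta:\sum_j|\theta_j|^p\le s\}$, with $0^0=0$. The class
$\cX(B,\kappa)$ corresponds to $A\succeq I$ and $\max_jA_{jj}\le\kappa$. Since $n\ge d$,
every positive definite $A$ arises from some design.

Write $\theta^0(g)$ for the Lasso estimate when $\ts=0$. Integrating the tail bound in
Proposition~\ref{prop:null} gives
\begin{equation}\label{eq:null}
\E\|\theta^0(g)\|_2^2\le\frac1{16\eta^2}\sum_{j=1}^d
\E\Big[Z^4\,\1\big\{|Z|\ge\eta/\sqrt{A_{jj}}\big\}\Big]\le\frac{3d}{16\eta^2}.
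\end{equation}

\paragraph{The hard instances.}
All our lower bounds use designs with a single weak direction. Given an integer $k$
and $0<a\le\alpha$, define a $k\times k$ matrix by $G=a$ if $k=1$, and otherwise by
\[
G=\alpha I_k-\frac{\alpha-a}{k-1}\,(\1\1^\T-I_k).
\]
Then $G\1=a\1$, and the remaining eigenvalues lie in $[\alpha,2\alpha]$. For a set
$S\subset\{1,\dots,d\}$ of size $k$, let $A_S$ be block diagonal, with block $G$ on $S$
and block $\alpha I$ on its complement. If $k\ge2$, every diagonal entry of $A_S$ is
$\alpha$, so the columns of the design have equal norms.

\begin{prop}\label{prop:hard}
Let $d\ge2$ and $t\ge1$, and let $k_0,m_0$ be real numbers with
$1\le k_0\le m_0\le d\,\e^{1-t^2}$. There is an integer $k\in[k_0/50,k_0]$, with $k\ge2$
whenever $k_0\ge2$ and $d\ge4$, for which the following holds. For all $0<a\le\alpha$
and $M\ge t/\sqrt\alpha$, the family $\cI=\{(A_S,M\1_S):|S|=k\}$ satisfies
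\begin{equation}\label{eq:hard}
\Rfix(\cI)\wedge\Rsym(\cI)\ge
c\,\Big(k_0M^2\wedge\frac{k_0\alpha t^2}{a^2}\wedge\frac{m_0t^2}\alpha\Big).
\end{equation}
The same bound holds for $\Rpath(\cI)$ once $M$ is large enough in terms of the other
parameters.
\end{prop}

\noindent The proof is in Section~\ref{sec:pf-hard}. The three terms describe the
options open to a convex penalty. It can discard the signal, it can shrink hard enough
to bias the weak direction, or it can leave the large noise coordinates in place. Note
that $A_S$ can reveal $S$, so these instances are hard only for penalties that do not
use this information.

\paragraph{Proof of Theorem~\ref{thm:convex}.}
Apply Proposition~\ref{prop:hard} with
\[
a=1,\quad\alpha=\kb,\quad M=R\wedge\sqrt{\kb L},\quad t=1\vee\frac M{\sqrt{\kb}},\quad
k_0=\frac s{M^p},\quad m_0=\kb\Psi.
\]
Recall that $R=s^{1/p}\ge1$ when $p>0$. Hence $M\ge1$, $k_0\ge1$ and $\Psi=k_0M^2$. It
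follows that $k_0\le m_0$ and $M\sqrt\alpha\ge t$. Since $t^2\le L$, $d=s\ks^{2-p/2}$ and
$\kb L\le\ks$, we have
\[
d\,\e^{1-t^2}\ge d\,\kb/\ks=\kb\,s\,\ks^{1-p/2}\ge\kb\,s\,(\kb L)^{1-p/2}\ge m_0.
\]
So the proposition applies, and each term in~\eqref{eq:hard} is at least $\Psi$. The
instances are admissible because $A_S\succeq I$, $(A_S)_{jj}\le\kappa$ and $kM^p\le s$.
This proves part~(a). When $p=0$, the instances stay admissible as $M$ increases, which
proves part~(b). Finally, $s\ge2(\kb L)^{p/2}$ implies $k_0\ge2$, so that $k\ge2$ if
$d\ge4$. \qed

\section{Proofs}

We write $\gamma$ for the standard Gaussian measure on the Euclidean space at hand, and
$x_S$ for the subvector of $x$ indexed by $S$ in increasing order. The classical facts
(F1)--(F3) used below are stated in Appendix~\ref{app:facts}.

\subsection{Proof of Theorem~\ref{thm:lasso}}\label{sec:pf-lasso}

The first inequality follows from the bound on $\Rsym$ in Theorem~\ref{thm:convex},
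since $\cC_{\rm sym}$ contains every Lasso penalty, including those at $\lambda=0$ and
$\lambda=\infty$. The second inequality is immediate. We prove the third.

The idea is to compare the Lasso estimate $\hth$ with the estimate
$\theta^0=\theta^0(g)$ computed from the same noise and no signal. Let
$u\in\partial\|\hth\|_1$ and $u^0\in\partial\|\theta^0\|_1$ be the subgradients given
by~\eqref{eq:kkt}, and set $\Delta=\hth-\ts-\theta^0$. Subtracting the two optimality
conditions gives $A\Delta=\eta(u^0-u)$. For each $j$, we have $|u_j-u_j^0|\le2$ and
$(u_j-u_j^0)(\Delta_j+\ts_j)\ge0$. Therefore
\[
\eta(u_j^0-u_j)\Delta_j\le2\eta\,(|\Delta_j|\wedge|\ts_j|)
\le\tfrac12\Delta_j^2+2\eta\,(\eta\wedge|\ts_j|).
\]
Sum over $j$, and use $A\succeq I$ and
$\eta\wedge|\ts_j|\le\eta^{1-p}|\ts_j|^p$. This gives $\|\Delta\|_2^2\le4s\eta^{2-p}$.
Together with~\eqref{eq:null}, we obtain
\begin{equation}\label{eq:upper}
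\E\|\hth-\ts\|_2^2\le8s\eta^{2-p}
+\frac d{8\eta^2}\,\E\big[Z^4\1\{|Z|\ge\eta/\sqrt\kappa\}\big].
\end{equation}
For $p=0$ and $\kappa=\infty$, the minimum of the right side over $\eta$ is
$2\sqrt{3sd}$.

In general, take $\eta^2=8\kb L$. The first term in~\eqref{eq:upper} is at most
$64s(\kb L)^{1-p/2}$. The expectation in the second term is at most $3(\kb/\ks)^2$.
This is clear if $\kappa\ge\ks$. If $\kappa<\ks$, the expectation is at most
\[
\e^{-2L}\,\E[Z^4\e^{Z^2/4}]=3\cdot2^{5/2}\e^{-2}(\kb/\ks)^2\le3(\kb/\ks)^2.
\]
The second term is thus at most $d\kb/\ks^2=s\kb\ks^{-p/2}\le s\kb^{1-p/2}$, and the
risk is at most $65s(\kb L)^{1-p/2}$. Since $\lambda=\infty$ has risk
$\|\ts\|_2^2\le R^2$, the theorem follows. \qed

\subsubsection{Proof of Proposition~\ref{prop:null}}\label{sec:pf-null}

If $X_j=0$, the $j$th coefficient vanishes, so assume that $X_j\ne0$. Let $E$ be the
set of responses at which the chosen solution has $j$th coordinate larger than $t$. We
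show that $E$ is far from $-E$.

Take $y,y'\in E$, with solutions $\theta,\theta'$ and subgradients $u,u'$, so that
$X^\T(y-X\theta)=n\lambda u$ and $X^\T(y'-X\theta')=n\lambda u'$. Write $y+y'=f+r$ with
$f=X(\theta+\theta')$. Then
\[
\ip fr=n\lambda\sum_{i=1}^d(u_i+u_i')(\theta_i+\theta_i').
\]
The $i$th summand equals $(|\theta_i|+u_i'\theta_i)+(|\theta_i'|+u_i\theta_i')$, which is
nonnegative. The $j$th summand is at least $4t$, because $u_j=u_j'=1$. Hence
$\ip fr\ge4n\lambda t\ge0$. We also have $\ip{X_j}r=2n\lambda$. It follows that
\[
\|y+y'\|_2^2\ge4\ip fr\ge16n\lambda t
\qquad\text{and}\qquad
\|y+y'\|_2\ge\|r\|_2\ge\frac{2n\lambda}{\|X_j\|_2}.
\]
Fact (F1), applied to $E/\sigma$, bounds $\P\{y\in E\}$ by half of the claimed
probability. The same argument applies to the event that the $j$th coordinate is less
than $-t$. \qed

\subsection{Proof of Proposition~\ref{prop:hard}}\label{sec:pf-hard}

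We couple two instances by exchanging the support with a set of large noise
coordinates, and show that a convex penalty cannot succeed on both.

Let $j_0=2$ if $k_0\ge2$ and $d\ge4$, and let $j_0=1$ otherwise. Put
\[
k=j_0\vee\lceil k_0/50\rceil,\qquad m=j_0\vee\lceil m_0/50\rceil,\qquad
\rho=\frac1{16}\Big(M\sqrt k\wedge\frac{t\sqrt{k\alpha}}a\wedge t\sqrt{\frac m\alpha}\Big).
\]
Since $1\le k_0\le m_0\le d$, we have $k\le k_0$, $k\le m$ and $k\le d/2$. It suffices to
bound each risk below by $c\rho^2$.

Draw $S$ uniformly among sets of size $k$, independently of $g$, and let
$z=M\1_S+A_S^{-1/2}g$. Define
\[
U=\{j\notin S:t\le g_j\le2t\},\qquad
\cE=\big\{\ip{\1}{g_S}\le0,\ \|g_S\|_2^2\le2k,\ |U|\ge m\big\}.
\]

\begin{lem}\label{lem:event}
We have $\P(\cE)\ge10^{-5}$.
\end{lem}

On $\cE$, draw $T$ uniformly among the subsets of $U$ of size $k$. Let $\Pi$ be the
permutation matrix that exchanges $S$ and $T$ in increasing order and fixes the other
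coordinates. Consider the involution
\begin{equation}\label{eq:swap}
(S,T,g)\mapsto(T,S,\Pi g).
\end{equation}
It preserves the Gaussian density and the noise vector on the support. It replaces $U$
by $(U\setminus T)\cup S$, a set of the same size. Hence it preserves the law of
$(S,T,g)$ given $\cE$. The observation in the exchanged instance is
$z'=M\1_T+A_T^{-1/2}\Pi g=\Pi z$.

For candidate estimates $\theta=M\1_S+h$ and $\theta'=M\1_T+h'$, set
\begin{align*}
v&=A_S(z-\theta),&W&=\|h\|_2^2+\tfrac mk\|h_T\|_2^2,\\
v'&=A_T(z'-\theta'),&W'&=\|h'\|_2^2+\tfrac mk\|h'_S\|_2^2.
\end{align*}

\begin{lem}\label{lem:swap}
Suppose that $\cE$ holds, that $T\subset U$ has size $k$, and that $W\vee W'\le\rho^2$.
\begin{enumerate}[label=(\alph*)]
\item We have $\ip{v-v'}{\theta-\theta'}<0$.
\item If $\|g\|_2\le K$ and $M$ is large enough in terms of $(K,k,m,a,\alpha,t)$, then
$\ip v{\theta'-\theta}>0$ and $\ip{v'}{\theta-\theta'}>0$.
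\end{enumerate}
\end{lem}

Each element of $U$ belongs to $T$ with probability at most $k/m$. So if $h$ depends
only on $(S,g)$, then
\begin{equation}\label{eq:avg}
\E[W\mid S,g]\le2\|h\|_2^2\qquad\text{on }\cE.
\end{equation}
We now treat the three risks in turn. In each case we bound the average over $S$, which
is at most the supremum.

\paragraph{A fixed penalty.}
Let $\theta,\theta'$ be the estimates produced by $\psi\in\cC$ in the two instances.
By~\eqref{eq:kkt}, $v\in\partial\psi(\theta)$ and $v'\in\partial\psi(\theta')$, so
$\ip{v-v'}{\theta-\theta'}\ge0$. Lemma~\ref{lem:swap}(a) then forces $W\vee W'>\rho^2$
on $\cE$. By~\eqref{eq:swap}, $W$ and $W'$ have the same law given $\cE$, so
$\E[W\mid\cE]\ge\rho^2/2$. Now~\eqref{eq:avg} gives $\E\|h\|_2^2\ge\rho^2\P(\cE)/4$.

\paragraph{A symmetric penalty chosen by an oracle.}
Fix $(S,g)\in\cE$ and any $\psi\in\cC_{\rm sym}$. Since $A_T=\Pi A_S\Pi$ and the
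minimizer is unique, we have $\theta'=\Pi\theta$, and so $W'=W$. The preceding argument
gives $W>\rho^2$ for every $T$. Averaging over $T$ gives $\|h\|_2^2\ge\rho^2/2$. This
holds for all $\psi\in\cC_{\rm sym}$ at once, so $\Rsym(\cI)\ge\rho^2\P(\cE)/2$.

\paragraph{An arbitrary penalty tuned by an oracle.}
Choose $K$ so that $\cE'=\cE\cap\{\|g\|_2\le K\}$ has probability at least $\P(\cE)/2$.
This event is also invariant under~\eqref{eq:swap}. Take $M$ as in
Lemma~\ref{lem:swap}(b). Fix $\psi\in\cC$ and a measurable rule $\lambda(S,g)>0$. Let
$\theta$ and $\theta'$ be the estimates in the two instances, with penalties
$\lambda(S,g)\psi$ and $\lambda(T,\Pi g)\psi$.

If $W\vee W'\le\rho^2$ at a point of $\cE'$, then Lemma~\ref{lem:swap}(b) and the
subgradient inequality give $\psi(\theta')>\psi(\theta)>\psi(\theta')$, which is
impossible. As in the first case, we conclude that $\E\|h\|_2^2\ge\rho^2\P(\cE)/8$.
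Finally, $\hth^{\lambda\psi}$ is continuous in $\lambda>0$. For each $\delta>0$, there is
therefore a measurable rule with rational values whose loss is within $\delta$ of the
oracle loss. Letting $\delta\to0$ completes the proof. \qed

\subsubsection{Proof of Lemma~\ref{lem:event}}

Condition on $S$. By Markov's inequality and symmetry, the two conditions on $g_S$ hold
together with probability at least $1/4$. Independently, $|U|$ is binomial with $d-k$
trials and success probability
\[
q\ge\int_0^{1/t}\frac{\e^{-(t+x)^2/2}}{\sqrt{2\pi}}\,dx
\ge\frac{(1-\e^{-1})\,\e^{-(t^2+1)/2}}{t\sqrt{2\pi}}\ge\frac{\e^{-t^2}}4,
\]
where we used $t\le\e^{(t^2-1)/2}$. Its mean $\mu$ thus satisfies
$\mu\ge dq/2\ge m_0/25\ge1/25$. The Paley--Zygmund inequality gives
\[
\P\{|U|\ge\lceil m_0/50\rceil\}\ge\P\{|U|\ge\mu/2\}\ge\frac\mu{4(1+\mu)}\ge\frac1{104}.
\]
If $j_0=2$, there are at least two trials. Split them into two groups, each containing
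at least a third of the trials. This shows that
$\P\{|U|\ge2\}\ge(1-\e^{-1/75})^2\ge10^{-4}$. In all cases $\P\{|U|\ge m\}\ge10^{-4}$, and
the claim follows. \qed

\subsubsection{Proof of Lemma~\ref{lem:swap}}

Put $D=Mkt\sqrt\alpha$, and note that $D\ge kt^2$. On the block $S$, we have
\[
v_S=G^{1/2}g_S-Gh_S,\qquad v_S'=\sqrt\alpha\,g_T-\alpha h_S',\qquad
\|h_S'\|_2\le\rho\sqrt{k/m}\le\tfrac t{16}\sqrt{k/\alpha}.
\]
Since $G\1=a\1$ and $\ip{\1}{g_S}\le0$, we have $\ip{\1}{v_S}\le a\sqrt k\rho$. Using also
$g_T\in[t,2t]^k$, we find that
\begin{equation}\label{eq:v}
\ip{\1}{v_S}\le\tfrac1{16}kt\sqrt\alpha,\qquad
\ip{\1}{v_S'}\ge\tfrac{15}{16}kt\sqrt\alpha,\qquad
\|v_S'\|_2\le\tfrac{33}{16}t\sqrt{k\alpha}.
\end{equation}
The contribution of $S$ to $\ip{v-v'}{\theta-\theta'}$ is
\[
M\ip{\1}{v_S-v_S'}+\ip{v_S'}{h_S'-h_S}+\ip{v_S}{h_S-h_S'}.
\]
By~\eqref{eq:v}, the first term is at most $-\frac78D$, and the second is at most
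$2\rho\|v_S'\|_2\le\frac{33}{128}D$. For the third, put $x=g_S-G^{1/2}h_S$ and
$x'=g_S-G^{1/2}h_S'$. Then
\[
\ip{v_S}{h_S-h_S'}=\ip x{x'-x}\le\tfrac14\|x'\|_2^2
\le\tfrac14\Big(\sqrt{2k}+\tfrac t{16}\sqrt{2k}\Big)^2\le\tfrac{289}{512}D.
\]
The three bounds sum to $-\frac{27}{512}D<0$. The hypotheses are invariant
under~\eqref{eq:swap}, so the contribution of $T$ is negative as well. Each remaining
coordinate contributes $-\alpha(h_j-h_j')^2\le0$. This proves part~(a).

For part~(b), inequality~\eqref{eq:v} and its image under~\eqref{eq:swap} give
\[
\ip v{\theta'-\theta}=M\big(\ip{\1}{v_T}-\ip{\1}{v_S}\big)+\ip v{h'-h}
\ge\tfrac78D-2\rho\big(\sqrt{2\alpha}K+2\alpha\rho\big).
\]
As $M\to\infty$, we have $D\to\infty$ while $\rho$ stays bounded. The same bound holds
for $\ip{v'}{\theta-\theta'}$. \qed

\subsection{Proof of Theorem~\ref{thm:diag}}\label{sec:pf-diag}

In normalized units, the class is given by $\max_j(A^{-1})_{jj}\le1$. Put
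$M=R\wedge(sd)^{1/(4+p)}$ and $k_0=s/M^p$. Then
\[
M\ge1,\qquad1\le k_0\le d,\qquad M^4\le k_0d,\qquad\Pd=d\wedge k_0M^2.
\]

\paragraph{Lower bound.}
Apply Proposition~\ref{prop:hard} with $t=1$, $m_0=d$, $\alpha=2d/\Pd\ge2$ and $a=2/k$.
The diagonal entries of $A_S^{-1}$ are at most $1/(ak)+1/\alpha\le1$, and $kM^p\le s$, so
the instances are admissible. The first and third terms in~\eqref{eq:hard} are at least
$\Pd/2$. The second is
\[
\frac{k_0k^2\alpha}4\ge\frac{c\,k_0^3d}{\Pd}\ge\frac{c\,(k_0M^2)^2}{\Pd}\ge c\,\Pd.
\]
When $p=0$, we may then increase $M$ to obtain the bound on $\Rpath$.

\paragraph{Upper bound.}
The choices $\lambda=0$ and $\lambda=\infty$ have risks at most $d$ and $R^2$. It remains
to prove the bound $Ck_0M^2$ when $M=(sd)^{1/(4+p)}$, in which case $M^4=k_0d$. Take
$\eta=M/k_0$, so that $d/\eta^2=k_0M^2$. Let $J=\{j:|\ts_j|>M\}$. Then $|J|\le k_0$ and
$\|\ts_{J^c}\|_1\le sM^{1-p}=k_0M$.

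We compare $\hth$ with the null estimate at a second noise vector $g'$. Let $u$ and
$u^0=u^0(g')$ be the subgradients at $\hth$ and $\theta^0(g')$, and put
$\Delta=\hth-\ts-\theta^0(g')$. The optimality conditions give
\[
A\Delta+\eta(u-u^0)=A^{1/2}(g-g').
\]
By Cauchy--Schwarz, $\|\Delta\|_\infty\le\|\Delta\|_A$ on this class. For $j\in J$, we
therefore have $(u_j-u_j^0)\Delta_j\ge-2\|\Delta\|_A$. For $j\notin J$, we use
$(u_j-u_j^0)\Delta_j\ge|\hth_j|-u_j^0\hth_j-2|\ts_j|$. Taking the inner product of the
last display with $\Delta$ yields
\begin{equation}\label{eq:two}
\|\Delta\|_A^2+\eta\sum_{j\notin J}\big(|\hth_j|-u_j^0\hth_j\big)
\le\big(\|g-g'\|_2+2M\big)\|\Delta\|_A+2M^2.
\end{equation}
Every summand is nonnegative. The choice $g'=g$ thus gives
\begin{equation}\label{eq:sup}
\|\hth-\ts-\theta^0(g)\|_\infty\le3M.
\end{equation}

Next, for $\varepsilon\in\{-1,0,1\}^d$, let
$H_\varepsilon=\{g':\ip\varepsilon{u^0(g')}\le0\}$. The map $u^0$ is continuous and odd,
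so $H_\varepsilon$ is closed and $\gamma(H_\varepsilon)\ge1/2$. Put
$r_\ell=\max_{\|\varepsilon\|_0=\ell}\dist(g,H_\varepsilon)$. The maximum is over at most
$(2\e d/\ell)^\ell$ vectors, so (F1) and a union bound give
\[
\P\{r_\ell^2\ge2\ell\log(2\e d/\ell)+2x\}\le\e^{-x}\quad(x\ge0),
\qquad\text{and hence}\qquad
\E r_\ell^4\le C\ell^2\log^2(2\e d/\ell).
\]
Let $x_1\ge x_2\ge\cdots$ be the values $|\hth_j|$, $j\notin J$, in decreasing order. If
$x_\ell>0$, let $\varepsilon$ be the sign pattern of $\hth$ on the first $\ell$ of these
coordinates, and let $g'$ be a point of $H_\varepsilon$ nearest to $g$. The sum
in~\eqref{eq:two} is then at least $x_\ell(\ell-\ip\varepsilon{u^0})\ge\ell x_\ell$.
Maximizing over $\|\Delta\|_A$ gives
\[
\eta\ell x_\ell\le\tfrac14(r_\ell+2M)^2+2M^2\le\tfrac12r_\ell^2+4M^2.
\]
Since $\sum_{\ell\le d}\log^2(2\e d/\ell)\le Cd$, it follows that
\[
\E\sum_{\ell>\lceil k_0\rceil}x_\ell^2\le\frac{Cd}{\eta^2}
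+32k_0^2M^2\sum_{\ell>\lceil k_0\rceil}\ell^{-2}\le Ck_0M^2.
\]
Apply~\eqref{eq:sup} on $J$ and on the first $\lceil k_0\rceil$ ordered coordinates,
which together number at most $3k_0$. On the other coordinates, use
$(\hth_j-\ts_j)^2\le2\hth_j^2+2M|\ts_j|$. We obtain
\[
\|\hth-\ts\|_2^2\le2\|\theta^0(g)\|_2^2+56k_0M^2+2\sum_{\ell>\lceil k_0\rceil}x_\ell^2.
\]
By~\eqref{eq:null}, the expectation is at most $Ck_0M^2$. \qed

\subsection{Proof of Theorem~\ref{thm:ot}}\label{sec:pf-ot}

The argument applies to any finite union of subspaces of a Euclidean space $H$. A
\emph{proximal map} on $H$ is a map
$P(x)=\argmin_\mu\{\frac12\|x-\mu\|_2^2+\phi(\mu)\}$, where $\phi$ is proper, lower
semicontinuous and convex. Its risk at $\mu$ is $r(P,\mu)=\E\|P(\mu+g)-\mu\|_2^2$, where
$g$ is standard Gaussian on $H$.

\begin{prop}\label{prop:union}
Let $V_1,\dots,V_N$ be subspaces of $H$ with dimensions $D_1,\dots,D_N$, and let
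$\omega_1,\dots,\omega_N>0$ have sum at most one. There is a proximal map $P$ such that,
for all $\ell$ and all $\mu\in V_\ell$,
\[
r(P,\mu)\le b_\ell\coloneqq D_\ell+\Big(\sqrt{D_\ell}+\sqrt{2\log(1/\omega_\ell)}\Big)^2.
\]
\end{prop}

To deduce the theorem, let $H$ be the column space of $X$. For each nonempty
$S\subset\{1,\dots,d\}$, take $V_S=\operatorname{span}\{X_j:j\in S\}$ and
$\omega_S=(|S|/(2\e d))^{|S|}$. Since $\binom ds\le(\e d/s)^s$, these weights sum to at
most one. Let $\phi$ be a penalty whose proximal map is given by
Proposition~\ref{prop:union}, and set
$\psi(\vartheta)=(\sigma^2/n)\,\phi(X\vartheta/\sigma)$. The minimizers
in~\eqref{eq:pls} are exactly the solutions of $X\vartheta/\sigma=P(y_H/\sigma)$, where
$y_H$ is the projection of $y$ onto $H$. Since $y_H/\sigma=X\ts/\sigma+g$, the theorem
follows by taking a set $S$ of size $s$ that contains the support of $\ts$. \qed

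\subsubsection{Proof of Proposition~\ref{prop:union}}

Let $V=\bigcup_\ell V_\ell$ and $b(\mu)=\min\{b_\ell:\mu\in V_\ell\}$. The main step is an
averaged version of the claim.

\begin{lem}\label{lem:bayes}
Let $\mu_1,\dots,\mu_K\in V$ be distinct, and let $\pi_1,\dots,\pi_K>0$ sum to one. There
is a proximal map $P$ with $\sum_i\pi_i\,r(P,\mu_i)\le\sum_i\pi_i\,b(\mu_i)$.
\end{lem}

Fix a finite set $F\subset V$ and $\delta>0$. By (F3), the proximal maps form a convex
set, and $r(P,\mu)$ is finite and convex in $P$. Hence the set
\[
\{x\in\R^F:\text{some proximal map $P$ has $r(P,\mu)<x_\mu$ for all $\mu\in F$}\}
\]
is nonempty, open, convex and upward closed. Suppose that it omits the vector
$(b(\mu)+\delta)_{\mu\in F}$. A separating hyperplane then gives a probability vector
$\pi$ with $\sum_\mu\pi_\mu r(P,\mu)\ge\sum_\mu\pi_\mu b(\mu)+\delta$ for all $P$. This
contradicts Lemma~\ref{lem:bayes}, applied to the support of $\pi$. So some proximal map
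has risk at most $b+\delta$ throughout $F$.

Now take increasing finite sets $F_j\subset V$ that contain $0$ and whose union contains
a dense subset of each $V_\ell$. Let $P_j$ have risk at most $b+1/j$ on $F_j$. These maps
are $1$-Lipschitz, and $\|P_j(0)\|_2\le\E\|P_j(g)\|_2+\E\|g\|_2$ is bounded in $j$. By the
Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a map $P$, which
is proximal by (F3). Fatou's lemma gives $r(P,\mu)\le b_\ell$ on a dense subset of
$V_\ell$. Since $\mu\mapsto r(P,\mu)^{1/2}$ is $2$-Lipschitz, the bound holds on all of
$V_\ell$. \qed

\subsubsection{Proof of Lemma~\ref{lem:bayes}}

Partition the indices into sets $I_\ell$ such that $\mu_i\in V_\ell$ and
$b(\mu_i)=b_\ell$ for $i\in I_\ell$, and discard the empty sets. Choose
$\tilde\omega_\ell\ge\omega_\ell$ with sum one. For $i\in I_\ell$, put
$\tilde\pi_i=\tilde\omega_\ell\,\pi_i/\pi(I_\ell)$.

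\paragraph{Constructing the penalty.}
We transport $\gamma$ to the distribution with mass $\tilde\pi_i$ at $\mu_i$, by the
standard variational argument~\cite{AHA98}. For $\xi\in\R^K$, let
\[
f_\xi(u)=\max_i\{\ip u{\mu_i}-\xi_i\},\qquad
C_i=\{u:\ip u{\mu_i}-\xi_i=f_\xi(u)\}.
\]
The cells $C_i$ overlap only in null sets, because the $\mu_i$ are distinct. The function
$\xi\mapsto\E f_\xi(g)+\sum_i\tilde\pi_i\xi_i$ is continuous, is unchanged when a constant
is added to all the $\xi_i$, and is at least $\sum_i\tilde\pi_i(\xi_i-\min_j\xi_j)$. It
therefore has a minimizer. Its partial derivatives are $\tilde\pi_i-\gamma(C_i)$, so at
the minimizer $\gamma(C_i)=\tilde\pi_i$ for all $i$.

Let $\phi$ be the convex conjugate of this $f_\xi$, and let $P$ be its proximal map. If
$u\in C_i$, then $\mu_i\in\partial f_\xi(u)$. Hence $u\in\partial\phi(\mu_i)$, which means
that $P(\mu_i+u)=\mu_i$. Since $P$ is $1$-Lipschitz,
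\begin{equation}\label{eq:cell}
r(P,\mu_i)\le\E\dist(g,C_i)^2.
\end{equation}

\paragraph{Bounding the risk.}
A single cell may have very small mass, so we treat the cells of one subspace together.
Fix $\ell$, and let $Q=\bigcup_{i\in I_\ell}C_i$, which has mass $\tilde\omega_\ell$. For
$x\in V_\ell$, define the slice $Q_x=\{x'\in V_\ell^\perp:x+x'\in Q\}$, and let $\beta(x)$
be its Gaussian measure in $V_\ell^\perp$.

For almost every $x$, a unique index $i(x)\in I_\ell$ maximizes $\ip x{\mu_i}-\xi_i$ over
$I_\ell$. The points $\mu_i$, $i\in I_\ell$, are orthogonal to $V_\ell^\perp$. Hence
$x+Q_x$ is contained in $C_{i(x)}$ and meets no other cell indexed by $I_\ell$. Splitting
$g$ into its components in $V_\ell$ and $V_\ell^\perp$, and applying (F2) to the latter,
gives
\begin{equation}\label{eq:slice}
\E\dist(g,C_{i(x)})^2\le D_\ell+\|x\|_2^2+2\log(1/\beta(x))
\qquad\text{whenever }\beta(x)>0.
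\end{equation}

Let $\zeta$ be the probability measure on $V_\ell$ with density $\beta/\tilde\omega_\ell$
relative to the standard Gaussian. By Fubini's theorem,
$\zeta\{x:i(x)=i\}=\tilde\pi_i/\tilde\omega_\ell=\pi_i/\pi(I_\ell)$. Put
$\Lambda=\log(1/\tilde\omega_\ell)$. Since $\beta\le1$, the relative entropy of $\zeta$ is
\[
\mathsf{KL}=\Lambda-\int\log(1/\beta)\,d\zeta\in[0,\Lambda].
\]
Integrate~\eqref{eq:slice} against $\zeta$, and use~\eqref{eq:cell} and the second moment
bound in (F2). We find that
\begin{align*}
\sum_{i\in I_\ell}\frac{\pi_i}{\pi(I_\ell)}\,r(P,\mu_i)
&\le D_\ell+\big(\sqrt{D_\ell}+\sqrt{2\,\mathsf{KL}}\big)^2+2(\Lambda-\mathsf{KL})\\
&=2D_\ell+2\sqrt{2D_\ell\,\mathsf{KL}}+2\Lambda\le b_\ell.
\end{align*}
Multiplying by $\pi(I_\ell)$ and summing over $\ell$ proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AHA98} F.~Aurenhammer, F.~Hoffmann, and B.~Aronov.
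Minkowski-type theorems and least-squares clustering.
\emph{Algorithmica}, 20:61--76, 1998.

\bibitem{Bel18} P.~C. Bellec.
The noise barrier and the large signal bias of the Lasso and other convex estimators.
arXiv:1804.01230, 2018.

\bibitem{BLT18} P.~C. Bellec, G.~Lecu\'e, and A.~B. Tsybakov.
Slope meets Lasso: improved oracle bounds and optimality.
\emph{Ann. Statist.}, 46(6B):3603--3642, 2018.

\bibitem{BT16} P.~C. Bellec and A.~B. Tsybakov.
Bounds on the prediction error of penalized least squares estimators with convex
penalty. arXiv:1609.06675, 2016.

\bibitem{BM01} L.~Birg\'e and P.~Massart.
Gaussian model selection. \emph{J. Eur. Math. Soc.}, 3:203--268, 2001.

\bibitem{Bor75} C.~Borell.
The Brunn--Minkowski inequality in Gauss space.
\emph{Invent. Math.}, 30:207--216, 1975.

\bibitem{CM22} M.~Celentano and A.~Montanari.
Fundamental barriers to high-dimensional regression with convex penalties.
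\emph{Ann. Statist.}, 50(1):170--196, 2022.

\bibitem{DHL17} A.~S. Dalalyan, M.~Hebiri, and J.~Lederer.
On the prediction performance of the Lasso. \emph{Bernoulli}, 23(1):552--581, 2017.

\bibitem{FS11} R.~Foygel and N.~Srebro.
Fast-rate and optimistic-rate error bounds for $\ell_1$-regularized regression.
arXiv:1108.0373, 2011.

\bibitem{Joh19} I.~M. Johnstone.
\emph{Gaussian estimation: Sequence and wavelet models}. Book manuscript, 2019.

\bibitem{KKMR21} J.~Kelner, F.~Koehler, R.~Meka, and D.~Rohatgi.
On the power of preconditioning in sparse linear regression. arXiv:2106.09207, 2021.

\bibitem{LS26} G.~Lecu\'e and Z.~Shang.
Sharp convergence rate of the estimation error of LASSO via the Feature Space
Decomposition method. arXiv:2610.30622, 2026.

\bibitem{Mor65} J.-J. Moreau.
Proximit\'e et dualit\'e dans un espace hilbertien.
\emph{Bull. Soc. Math. France}, 93:273--299, 1965.

\bibitem{PM24} R.~Pathak and C.~Ma.
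On the design-dependent suboptimality of the Lasso. arXiv:2402.00382, 2024.

\bibitem{ST78} V.~N. Sudakov and B.~S. Tsirelson.
Extremal properties of half-spaces for spherically invariant measures.
\emph{J. Soviet Math.}, 9:9--18, 1978.

\bibitem{Tal96} M.~Talagrand.
Transportation cost for Gaussian and other product measures.
\emph{Geom. Funct. Anal.}, 6:587--600, 1996.

\bibitem{TYR26} B.~Tan, A.~Yang, and C.~Rush.
Spectral dependence of convex regularization: fundamental limits under
right-rotationally invariant designs. arXiv:2608.07432, 2026.

\bibitem{Tib96} R.~Tibshirani.
Regression shrinkage and selection via the lasso.
\emph{J. Roy. Statist. Soc. Ser. B}, 58(1):267--288, 1996.

\bibitem{TGV24} Y.~Traonmilin, R.~Gribonval, and S.~Vaiter.
A theory of optimal convex regularization for low-dimensional recovery.
\emph{Inf. Inference}, 13(2), 2024.

\bibitem{ZWJ17} Y.~Zhang, M.~J. Wainwright, and M.~I. Jordan.
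Optimal prediction for sparse linear models? Lower bounds for coordinate-separable
M-estimators. \emph{Electron. J. Statist.}, 11(1):752--799, 2017.

\end{thebibliography}

\appendix
\section{Results on Gaussian measure and proximal maps}\label{app:facts}

\paragraph{(F1) Gaussian isoperimetry~\cite{Bor75,ST78}.}
Let $E$ be a Borel set, let $E^r$ be its open $r$-neighborhood for $r>0$, and let $\Phi$
be the standard normal distribution function. Then
$\gamma(E^r)\ge\Phi(\Phi^{-1}(\gamma(E))+r)$. We use two consequences. First, if
$\|x+x'\|_2\ge2r$ for all $x,x'\in E$, then $\gamma(E)\le\Phi(-r)$. Indeed, $E^r$ and
$-E^r$ are then disjoint, so $\gamma(E^r)\le1/2$. Second, if $\gamma(E)\ge1/2$, then
$\P\{\dist(g,E)\ge r\}\le\e^{-r^2/2}$.

\paragraph{(F2) Talagrand's inequality~\cite{Tal96}.}
If a probability measure $\zeta$ on $\R^D$ has relative entropy $\mathsf{KL}$ with
respect to $\gamma$, there is a coupling of $x\sim\zeta$ and $g\sim\gamma$ with
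$\E\|x-g\|_2^2\le2\,\mathsf{KL}$. The triangle inequality then gives
$\E\|x\|_2^2\le(\sqrt D+\sqrt{2\,\mathsf{KL}})^2$. Taking $\zeta$ to be $\gamma$
conditioned on a set $E$ of positive measure gives
$\E\dist(g,E)^2\le2\log(1/\gamma(E))$.

\paragraph{(F3) Moreau's characterization~\cite{Mor65}.}
A map $P\colon H\to H$ is proximal if and only if it is $1$-Lipschitz and is the gradient
of a convex function. The proximal maps therefore form a convex set. This set is closed
under locally uniform limits, because the convex potentials
$x\mapsto\int_0^1\ip{P(tx)}x\,dt$ converge locally uniformly along with their gradients.

\end{document}
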